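# Exact Criterion for Partial Synchronization on Complex Networks with Common Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral rules for partial synchronization (PaS) of chaotic networks rest on a linearization about a state that has already become unstable. We obtain a rule without this approximation, for dissipative oscillators on any connected undirected network with a common nondegenerate noise of any positive amplitude. Near a threshold where one simple Laplacian mode destroys complete synchronization, two nodes synchronize almost surely if and only if they share a cell of the coarsest external equitable partition on whose cells that mode is constant. The result is global, and the pattern is independent of the node dynamics. The eigenvalue criterion of Ao and Zheng follows, and the noise cannot be omitted. The phase boundaries of large rings with two shortcuts are found in closed form.

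---

Synchronization is one of the basic ways in which order arises in physical, biological and technological systems [1]. For complete synchronization (CS), the master stability function separates the role of the nodes from that of the network [2]. Partial synchronization (PaS), where only certain groups of nodes move together, is harder. The admissible patterns have been classified [3], and the linear stability of each can be reduced to small blocks [4]. These blocks, however, must be integrated along the cluster motion itself. Lyapunov functions and contraction estimates avoid this step but give only sufficient conditions [5].

Ao and Zheng [6] proposed that on a mirror-symmetric network a comparison of two eigenvalues decides whether PaS precedes CS, whatever the node dynamics. They supported this by a linearization about CS and by simulations. Related spectral conditions appear in [7]. The broadest rule of this kind known to us is that of Bayani *et al.* [8], who read the clusters off the Laplacian eigenvectors under the stated approximation that cluster trajectories may be replaced by the CS trajectory. The obstacle to a proof is that chaotic trajectories make large excursions once CS is unstable [9]. For bifurcations of equilibria the problem is local and is treated by the synchrony branching lemma [10]. In this Letter we determine the pattern next to the CS threshold for the full nonlinear dynamics with common noise. We build on the theory of two uncoupled trajectories in a stochastic flow [11] and on the occupation measure approach to stochastic persistence [12].

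Consider $N\ge2$ nodes $x^i\in\mathbb R^m$, with $X=(x^1,\dots,x^N)$, obeying the Itô equations

$$dx^i=\Big[f(x^i)+\varepsilon\sum_jC_{ij}\Gamma x^j\Big]dt+\eta\sum_l\sigma_l(x^i)\,dB^l. \tag{1}$$

Here $-C$ is the Laplacian of a connected undirected weighted graph, and $C$ has eigenvalues $0=\lambda_1>\lambda_2\ge\dots\ge\lambda_N$. The matrix $\Gamma$ is nonzero, $\varepsilon,\eta>0$, and the independent Brownian motions $B^l$ are shared by all nodes. The model of [6] is the case $\eta=0$. We assume the following.

- **(H1)** $f$ is smooth, and its derivatives grow at most polynomially.
- **(H2)** Some quadratic polynomial $V(X)\ge0$ with positive definite leading part satisfies $\dot V\le c_1-c_2V$, $c_2>0$, along the noiseless network, for all $\varepsilon$ in the compact range considered.
- **(H3)** $\sum_l\sigma_l(x)\sigma_l(y)^T=K(x-y)I$, where $K$ is the Fourier transform of an even probability density with finite moments of all orders. A Gaussian $K$ of any width is an example.

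The Lorenz network of [6], with parameters $\sigma,r,b$ and coupling from $x$ into $y$, satisfies (H1) and (H2). Take $V=\sum_i[ax_i^2+y_i^2+(z_i-a\sigma-r)^2]$ with $a\sigma\ge\varepsilon^2\|C\|^2$.

The master stability function $\Lambda(\alpha)$ is the growth rate of $v$ in

$$dx=f(x)\,dt+\eta\,dW,\qquad dv=[Df(x)+\alpha\Gamma]v\,dt+\eta\,dG\,v, \tag{2}$$

where $dW=\sum_l\sigma_l(x)dB^l$ and $dG=\sum_lD\sigma_l(x)dB^l$.

We first describe the result. For a partition $\pi$ of the nodes, let $Y_\pi\subset\mathbb R^N$ consist of the vectors constant on its cells, and put $\mathbf Y_\pi=Y_\pi\otimes\mathbb R^m$. One calls $\pi$ an external equitable partition (EEP) if $CY_\pi\subset Y_\pi$ [3]. Then $\mathbf Y_\pi$ is invariant under (1).

For an eigenspace $E$ of $C$, let $\pi_*$ be the coarsest EEP with $E\subset Y_{\pi_*}$. It is found by the usual refinement procedure [13]. First group the nodes on which all vectors of $E$ agree. Then repeatedly separate $i$ from $j$ if $\sum_{k\in Q}C_{ik}\ne\sum_{k\in Q}C_{jk}$ for some current cell $Q$. Finally, define

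$$d_{ij}=\liminf_{T\to\infty}\frac1T\int_0^T|x^i-x^j|\,dt.$$

**Theorem.** *Let $\lambda_*\neq0$ be an eigenvalue of $C$ with eigenspace $E$. Suppose that, at some $\varepsilon_c>0$, $\Lambda(\varepsilon_c\lambda_*)=0$ and $\Lambda(\varepsilon_c\lambda)<0$ for all eigenvalues $\lambda\ne0,\lambda_*$. There is $\delta>0$ such that for each $\varepsilon$ with $|\varepsilon-\varepsilon_c|<\delta$ the following hold almost surely.*

*(a) From every initial state, $|x^i-x^j|\to0$ exponentially whenever $i,j$ share a cell of $\pi_*$.*

*Suppose also that $\Lambda(\varepsilon\lambda_*)>0$ and that $X_0$ has a nonzero component in $E\otimes\mathbb R^m$.*

*(b) Let $\pi$ be a partition such that $Y_{\pi'}\cap E=0$ for every EEP $\pi'$ with $Y_{\pi'}\subset Y_\pi$. Then*
$$\liminf_{T\to\infty}\frac1T\int_0^T\operatorname{dist}(X_t,\mathbf Y_\pi)\,dt>0.$$

*(c) If $\lambda_*$ is simple, then $d_{ij}=0$ if and only if $i,j$ share a cell of $\pi_*$.*

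The theorem covers both long-wave ($\lambda_*=\lambda_2$) and short-wave ($\lambda_*=\lambda_N$) instabilities. For $\Gamma=I$ one has $\Lambda(\alpha)=\Lambda(0)+\alpha$, so the threshold hypothesis only asks that the noisy node be chaotic.

Three questions must be answered. Why are large excursions rare near the threshold? Why can the network not return to CS along its stable modes? Why can no further pairs synchronize? Below, $c$ denotes constants that may change from line to line.

We begin with the CS state. The Fourier transform of a nonzero compactly supported distribution is analytic, hence nonzero almost everywhere. So (H3) has three consequences:

- The matrix $K(x^a-x^b)$ is positive definite for distinct points $x^a$.
- The noise field and its derivatives at a point, up to any order, have a nondegenerate covariance that does not depend on the point.
- Finite combinations of the $\sigma_l$ are $C^1$-dense on every ball, by the Hahn–Banach theorem.

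Also $\nabla K(0)=0$. Hence the Itô and Stratonovich forms of (1) agree, and by Lévy's theorem $W$ and $G$ are independent nondegenerate Brownian motions along any adapted path $x$.

Let $\mathcal L$ be the generator of (1). For small $a>0$, (H2) gives $\mathcal LU\le c-U$ with $U=e^{aV}$. Therefore

$$\mathbb P\Big(\sup_{s\le t\le s+T}U(X_t)\ge L\Big)\le\frac{e^{-s}U(X_0)+c+cT}{L}. \tag{3}$$

By the standard Lyapunov argument [12], stationary measures have uniformly bounded moments. Almost surely, time averages of every power of $|X|$ stay bounded and $\log^+|X_t|=o(t)$.

In (2), let $\theta$ be the projective direction of $v$. The pair $(x,\theta)$ is an elliptic diffusion on a connected manifold, and each $U^s$, $0<s\le1$, is a Lyapunov function for it. By Harris' theorem [14] it has a unique stationary law, approached exponentially in total variation weighted by $U^s$. Thus $t^{-1}\log|v_t|\to\Lambda(\alpha)$ almost surely from every initial condition with $v_0\ne0$. Uniqueness and the moment bounds make $\Lambda$ continuous. We write $\mu$ for the unique stationary measure of (1) on the CS manifold.

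**Lemma 1.** *Start $(x,\theta)$ in its stationary law. Put $S_t=\log|v_t|$, and let $A_{k,n}$ be the solution matrix of (2) from time $k$ to time $n$. As $R\to\infty$, the process $(S_{R^2t}-S_0-\Lambda R^2t)/R$ converges in law to a nondegenerate Brownian motion. For fixed $\gamma>0$, with probability tending to one,*

$$|S_n-S_k-\Lambda(n-k)|\le\sqrt R+\gamma(n-k),\qquad \|A_{k,n}\|\le e^{\sqrt R+S_n-S_k} \tag{4}$$

*for all integers $0\le k\le n\le R^3$.*

*Proof.* Let $q(x,\theta)$ be the drift of $S$, and put $\psi=\int_0^\infty[\mathbb E_{x,\theta}\,q(x_t,\theta_t)-\Lambda]dt$. Then $|\psi|\le c_sU^s$ for every $s$. The process $S_t-S_0-\Lambda t+\psi(x_t,\theta_t)$ is a martingale whose increments are stationary and ergodic and have all moments. The martingale invariance principle [15] gives the Brownian limit.

Since $G$ is nondegenerate, we can write $G=\beta I+G'$ with a nonzero scalar Brownian motion $\beta$ independent of $(W,G')$. It contributes the independent term $\eta\beta_t$ to $S_t$, so the limiting variance is positive.

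By Burkholder's inequality, the first bound in (4) fails for a given pair $k<n$ with probability at most
$$\frac{c_p(n-k)^{p/2}}{[\sqrt R+\gamma(n-k)]^{p}}\le c_p'R^{-p/4}.$$
Take $p>24$ and sum over the pairs.

The second bound can fail only if $|\langle\theta_k,e\rangle|<e^{-\sqrt R}$, where $e$ is a top right singular vector of $A_{k,n}$. Given $x_k$, this vector is independent of $\theta_k$. Interior elliptic estimates on balls of radius $(1+|x|)^{-c}$ bound the stationary density by a polynomial in $|x|$. The failure probability is thus at most $R^ce^{-\sqrt R}+\mathbb P(|x_k|>R)=o(R^{-6})$. ∎

The next lemma shows that excursions occupy a vanishing fraction of time at the threshold. It is a network counterpart of Baxendale's null recurrence theorem for two trajectories [11].

**Lemma 2.** *Let $\pi$ be an EEP, possibly the partition into single nodes. Suppose $\Lambda(\varepsilon\lambda)\le0$ for all nonzero eigenvalues of $C|_{Y_\pi}$, with equality for at most one value of $\lambda$. Then $\mu$ is the only stationary probability measure on $\mathbf Y_\pi$.*

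*Proof.* Let $u^i=x^i-N^{-1}\sum_jx^j$ and
$$D_R=\{X\in\mathbf Y_\pi:\ |u|\le e^{-R},\ U(X)\le R^4\}.$$

*Claim.* There is $\delta_0>0$ such that, for large $R$ and all $X_0\in D_R$, the following has probability at least $1/3$. The process lies in $D_{2R}$ at some integer time $n\ge\delta_0R^2$, and $|u|<e^{-R/10}$ until then.

Call an event *likely* if its probability tends to one as $R\to\infty$, uniformly on $D_R$. Let $\zeta$ be the minimum of $R^3$ and the first time at which $|u|\ge e^{-R/10}$ or $U\ge R^5$. By (3) it is likely that $U<R^5$ on $[0,R^3]$ and $U\le R^4$ on $[R,R^3]$. Before $\zeta$ we have $|X|\le c\sqrt{\log R}$.

Define $W,G$ along $x^1$. Before $\zeta$, the coupling force on $x^1$ is $O(e^{-R/10})$. Absorb this force, stopped at $\zeta$, into $W$. By Girsanov's theorem the law of $(W,G)$ changes by $o(1)$ in total variation. Solve (2) with the modified noise. Then $x=x^1$ until $\zeta$, and events concerning (2) keep their probabilities up to $o(1)$. At time $n_0=\lceil R^{1/4}\rceil$, the pair $(x,\theta)$ of each mode is within $o(1)$ of stationarity. So Lemma 1 applies from $n_0$ on.

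Let $S$ belong to the mode with zero exponent, normalized by $S_{n_0}=0$. If there is no such mode, let $S$ be an independent Brownian motion. Let $\mathcal A_{k,n}$ be the direct sum of the solution matrices of all nonzero modes in $Y_\pi$. Choose $2\gamma$ smaller than the modulus of every negative exponent. By (4) it is likely that

$$\|\mathcal A_{k,n}\|\le e^{3\sqrt R+S_n-S_k},\qquad |S_{k+1}-S_k|\le2\sqrt R \tag{5}$$

at all integer times in $[n_0,R^3]$.

Expand (1) about $x^1$. Before $\zeta$, $u$ obeys the linear equation solved by $\mathcal A$, whose coefficients are at most $(\log R)^c$. The drift and diffusion remainders are at most $(\log R)^c|u|^2$. Gronwall's and Burkholder's inequalities, conditional on the past at time $n$, bound the expectations of both $\sup|u_t|^4$ and $\sup|u_t-\mathcal A_{n,t}u_n|^2$ by $e^{(\log R)^c}|u_n|^4$. The suprema are over $n\le t\le\min(n+1,\zeta)$. By Markov's inequality and a sum over $n\le R^3$, it is likely that

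$$|u_t|\le e^{\sqrt R}|u_n|,\qquad |u_t-\mathcal A_{n,t}u_n|\le e^{\sqrt R}|u_n|^2 \tag{6}$$

for all these $n,t$. Since $n_0(\log R)^c=o(\sqrt R)$, it is also likely that $|u_t|\le e^{\sqrt R-R}$ up to time $n_0$.

Put $r_n=|u_n|e^{-S_n}$. Variation of constants with (5) and (6) gives, for $n_0\le n\le\zeta$,
$$r_n\le e^{4\sqrt R-R}+e^{6\sqrt R-R/10}\sum_{n_0\le k<n}r_k .$$
Induction yields $r_n\le2e^{4\sqrt R-R}$, and hence

$$\log|u_t|\le-R+6\sqrt R+S_{\lfloor t\rfloor},\qquad n_0\le t\le\zeta. \tag{7}$$

By Lemma 1, $S$ reaches $-1.1R$ before $0.8R$ with limiting probability $8/19$. For small $\delta_0$, it does so at an integer time in $[\delta_0R^2,R^3)$ with probability above $0.4$. On this event (7) keeps $|u|$ below $e^{-R/10}$ and brings it below $e^{-2R}$. This proves the claim.

Let $\tau$ be the first integer time with $|u|>e^{-R/10}$. Applying the claim at $R,2R,4R,\dots$ gives $\mathbb P(\tau>\delta_04^kR^2)\ge3^{-k-1}$. Thus $\mathbb E\tau=\infty$ from every point of $D_R$.

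Next, from any state in $\mathbf Y_\pi$ the process lies in $D_R$ at time 1 with positive probability. To see this, choose a finite combination $h$ of the $\sigma_l$ that is $C^1$-close to $-x$ on a large ball. In a suitable time $T$ its flow contracts that ball to an arbitrarily small set near the origin. Add the common drift $\kappa h$ during $[1-T/\kappa,1]$. This is an equivalent change of measure. As $\kappa\to\infty$, the motion in that interval converges in probability to the time-$T$ flow of $h$, which gives the assertion.

Finally, let $\nu$ be an ergodic invariant measure of the time-one chain on $\mathbf Y_\pi$ that is not carried by the CS manifold. For large $R$, both $D_R$ and $\{|u|>e^{-R/10}\}$ have positive $\nu$-measure. Kac's return time formula then makes $\mathbb E_X\tau$ finite for $\nu$-almost every $X$, a contradiction. Ergodic decomposition finishes the proof. ∎

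We now turn to PaS. Twice we shall meet a linear equation

$$dz=a_\varepsilon(X)z\,dt+\sum_lb_l(X)z\,dB^l,\qquad z_0\ne0, \tag{8}$$

where $a_\varepsilon$ and $(b_l)\in\ell^2$ are smooth and of polynomial growth, and $a_\varepsilon$ is affine in $\varepsilon$. For a stationary measure $\hat\nu$ of the diffusion $(X,z/|z|)$, let $\chi(\hat\nu)$ be the mean Itô drift of $\log|z|$.

The moment bounds have the following standard consequences [12]. Almost surely, the occupation measures of $(X,z/|z|)$ are tight and their limit points are stationary. Along times at which they converge to $\hat\nu$,

$$t^{-1}\log|z_t|\to\chi(\hat\nu), \tag{9}$$

because the martingale part has variance $O(t)$. Moreover, the pairs $(\varepsilon,\hat\nu)$ form a compact set on which $\chi$ is continuous.

*Proof of (a).* Let $P$ be the orthogonal projection on $\mathbf Y_{\pi_*}$, and put $z=(I-P)X$. If $z_0=0$, then $z$ stays zero. Otherwise let $F(X)=(f(x^1),\dots,f(x^N))$. Since $(I-P)F(PX)=0$,
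$$(I-P)F(X)=(I-P)\int_0^1DF(PX+sz)\,ds\;z .$$
The same identity holds for each noise field, and $P$ commutes with $C\otimes\Gamma$. Hence $z$ satisfies an equation (8) exactly, however large the excursions are.

Over the CS manifold this equation splits into copies of (2), one for each eigenvalue of $C$ on $Y_{\pi_*}^\perp$. None of these is $0$ or $\lambda_*$. At $\varepsilon_c$, Lemma 2 shows that every $\hat\nu$ lies over $\mu$. Therefore
$$\chi(\hat\nu)\le\max\{\Lambda(\varepsilon_c\lambda):\lambda\in\operatorname{spec}C|_{Y_{\pi_*}^\perp}\}<0 .$$
By compactness, $\chi$ remains bounded by a negative constant for $\varepsilon$ near $\varepsilon_c$. Equation (9) proves (a). ∎

With the one-cell partition, the same argument gives exponential CS from every initial state whenever all nonzero modes have negative exponents. So the linear threshold is also the global one.

On the unstable side, the distance from CS is a poor observable, since it can shrink along the stable modes. We use instead a list of polynomials generated by the unstable mode.

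**Lemma 3.** *If $\Lambda(\varepsilon\lambda_*)>0$ and $X_0$ has a nonzero component in $E\otimes\mathbb R^m$, then almost surely $\mu$ is not a limit point of the occupation measures of $X$.*

*Proof. Step 1: an exact linear equation.* Put $y^i=x^i-x^1$. Let $\mathcal P$ be the space of polynomial vector fields on $\mathbb R^m$ of degree less than $N$. Define derivations on polynomials in $y$ by
$$\partial_py^i=p(y^i)-p(0)\quad(p\in\mathcal P),\qquad \partial_Cy^i=\sum_j(C_{ij}-C_{1j})\Gamma y^j .$$
Let $u_E$ list the components of $\sum_ie_iy^i$, for $e$ in a basis of $E$. Let $\mathfrak a$ be the ideal generated by $u_E$ and all its iterated derivatives. It is homogeneous and stable under the derivations. Its part of degree one is spanned by $u_E$, since $\partial_C$ and linear $p$ preserve that span, while higher monomials raise the degree.

Let $\mathfrak m$ be the ideal of polynomials vanishing at $0$. By Hilbert's basis theorem, $\mathfrak a$ has a finite minimal list of homogeneous generators $g=(u_E,g')$, with $\deg g'\ge2$. Their classes form a basis of $\mathfrak a/\mathfrak{ma}$. Write
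$$\partial_pg=H_p(y)g,\qquad\partial_Cg=H_C(y)g,$$
with polynomial matrices chosen linearly in $p$. Their values at $y=0$, denoted $H_p$ and $H_C$, describe the action of the derivations on $\mathfrak a/\mathfrak{ma}$.

For a smooth vector field $\phi$, Kergin interpolation [16] gives $p\in\mathcal P$ with $p(y^i)=\phi(x^i)$ for all $i$:
$$p(\xi)=\sum_{k=1}^N\int_{\Sigma_k}D^{k-1}\phi\Big(\sum_{j\le k}s_jx^j\Big)[\xi-y^1,\dots,\xi-y^{k-1}]\,ds .$$
Here $\Sigma_k$ is the standard simplex, with mass $1/(k-1)!$. This $p$ is linear in $\phi$ and smooth in $X$, and it is the Taylor polynomial of $\phi$ when all nodes coincide. The derivative of $g$ along the common field $\phi$ is thus $H_p(y)g$. Taking $\phi=f$ and $\phi=\sigma_l$, the Stratonovich chain rule shows that $z=g(X)$ satisfies an equation (8).

Over the CS manifold that equation has the Stratonovich form

$$dz=(H_{p(x)}+\varepsilon H_C)z\,dt+\eta H_{\circ dJ}\,z. \tag{10}$$

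Here $p(x)\in\mathcal P$, and $dJ$ is the Taylor polynomial of the noise increment at $x$. So $J$ is a nondegenerate Brownian motion in $\mathcal P$ with constant term $W$. Write $z=(z_E,z')$. The derivations do not lower degrees, so $\{z'=0\}$ is invariant. On it, $z_E$ solves copies of (2) with $\alpha=\varepsilon\lambda_*$.

*Step 2: Eq. (10) has no slow directions.* Fix $\chi_0<\Lambda(\varepsilon\lambda_*)$. Following the idea of the nonrandom filtration of Furstenberg and Kifer [17], let $Z(x)$ be the space of vectors $z_0$ whose solution from $(x,z_0)$ almost surely has upper growth rate at most $\chi_0$. We show that $Z(x)=0$ for all $x$.

Choose $x_0$ maximizing $\dim Z(x)$, and let $Z_t$ be the image of $Z(x_0)$ under (10). By the Markov property and maximality, $Z_t=Z(x_t)$ almost surely for each $t$. So the continuous process $Z_t$ depends only on $W$.

Subtract from $J$ its regression on $W$. The remainder $J'$ is independent of $W$ and nondegenerate on the fields with $p(0)=0$. By independence, the covariation of $Z_t$ with $J'$ vanishes. Hence the vector fields induced on the Grassmannian by these $H_p$ vanish at $Z_t$. Constant $p$ have $H_p=0$, so $Z_t$ is invariant under every $H_p$.

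Equation (10) now gives $Z_t=e^{t\varepsilon H_C}Z_0$, which is deterministic. Since $x_t$ has a positive density, $Z(x)=Z_t$ for almost every $x$, for each $t>0$. Thus $Z_t$ is constant, and $Z_0$ is invariant under $H_C$ as well.

For $p(\xi)=\xi$, the matrix $H_p$ is diagonal and lists the degrees of the generators. Therefore $(z_E,z')\in Z_0$ implies $(z_E,0)\in Z_0$. This vector grows at rate $\Lambda(\varepsilon\lambda_*)$ unless $z_E=0$. So $z_E$ vanishes on $Z_0$, and hence so do the $z_E$-rows of all products of the matrices $H_p,H_C$. These rows represent the iterated derivatives of $u_E$, which span $\mathfrak a/\mathfrak{ma}$. It follows that $Z_0=0$.

*Step 3.* By the ergodic theorem and Step 2, every ergodic $\hat\nu$ over $\mu$ has $\chi(\hat\nu)\ge\Lambda(\varepsilon\lambda_*)>0$. The same then holds for every stationary $\hat\nu$ over $\mu$. If $\mu$ were a limit point, (9) would make $|g(X_t)|$ grow exponentially along a sequence of times. This is impossible, since $g$ is polynomial and $\log^+|X_t|=o(t)$. ∎

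**Lemma 4.** *For any stationary measure $\nu$ and $\nu$-almost every $X$, the partition defined by the equalities $x^i=x^j$ is an EEP.*

*Proof.* Let $\xi=x^i-x^j$ have drift $b(X)$. Its diffusion coefficient is $O(|\xi|)$. Apply $\int\mathcal L\phi\,d\nu=0$ to $\phi=s\rho(\xi/s)\psi(X)$, with $\rho,\psi$ smooth and compactly supported. Letting $s\to0$ gives
$$\int_{\xi=0}\psi\,\nabla\rho(0)\cdot b\,d\nu=0.$$
Hence $\Gamma\sum_k(C_{ik}-C_{jk})x^k=0$ almost everywhere on $\{x^i=x^j\}$.

Consider the set $O$ of states whose partition is a given non-EEP. For some $i,j$ in one cell, the numbers $c_Q=\sum_{k\in Q}(C_{ik}-C_{jk})$ are not all zero. Choose a representative $x^Q$ in each cell and a nonzero row $w$ of $\Gamma$. Then $\ell=\sum_Qc_Q\,w\cdot x^Q$ vanishes almost everywhere on $O$. Yet its quadratic variation rate on $O$ is
$$\eta^2|w|^2\sum_{Q,Q'}c_Qc_{Q'}K(x^Q-x^{Q'})>0.$$
Every continuous semimartingale satisfies $\int1_{\{\ell=0\}}d\langle\ell\rangle=0$. Applied to the stationary process, this gives $\nu(O)=0$. ∎

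*Proof of (b) and (c).* Shrink $\delta$ so that $\Lambda(\varepsilon\lambda)<0$ for all eigenvalues $\lambda\ne0,\lambda_*$. If the lower limit in (b) is zero, some limit point $\nu$ of the occupation measures is carried by $\mathbf Y_\pi$. By Lemma 4 it is carried by the finitely many EEP subspaces $\mathbf Y_{\pi'}\subset\mathbf Y_\pi$. Its restriction to each is stationary, and $\lambda_*$ is not an eigenvalue on any of them. Lemma 2 gives $\nu=\mu$, contrary to Lemma 3.

For (c), let $i,j$ lie in different cells of $\pi_*$, and let $\pi$ join only these two nodes. An EEP subspace that meets the line $E$ nontrivially contains it, and therefore contains $Y_{\pi_*}$. Such a subspace cannot lie in $Y_\pi$. So (b) gives $d_{ij}>0$, and (a) gives the converse. ∎

We can now derive the criterion of [6]. Suppose, as is done there, that $\Lambda$ is negative below some $\alpha_c<0$ and positive just above it. Then $\lambda_*=\lambda_2$ and $\varepsilon_c=\alpha_c/\lambda_2$. For any nontrivial EEP $\pi$, let $\lambda_2^{im}$ be the largest nonzero eigenvalue of $C$ on $Y_\pi$, and let $\lambda_1^{tv}$ be the largest eigenvalue on $Y_\pi^\perp$. If

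$$\lambda_2^{im}>\lambda_1^{tv}, \tag{11}$$

then $E\subset Y_\pi$. Just below $\varepsilon_c$, part (a) synchronizes the cells of $\pi$, while part (b) for the one-cell partition excludes CS. If (11) is strictly reversed, then $E\cap Y_\pi=0$, and (b) excludes the pattern $\pi$. These conclusions hold almost surely from almost every initial state. They require neither a symmetry nor a simple eigenvalue.

The refinement step in $\pi_*$ matters. Take the path $1$–$2$–$3$–$4$–$5$ and attach node $6$ to node $3$. The eigenvalues of $-C$ are $0$, $2$, $(3\pm\sqrt5)/2$ and $(5\pm\sqrt{13})/2$. The critical mode is $(\varphi,1,0,-1,-\varphi,0)$, with $\varphi$ the golden ratio. The test of [8], which joins nodes on which all unstable eigenvectors agree, would join $3$ and $6$. But only node $3$ is linked to node $2$, so $\pi_*$ consists of single nodes. By (c), no pair synchronizes just below the threshold.

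The noise cannot be omitted. Let $\eta=0$, let $f$ have a chaotic attractor, and take any EEP $\pi$, including the partition into single nodes. Choose distinct points $p_Q$ away from the attractor, one per cell, and let $Q(j)$ be the cell of $j$. Change $f$ in small balls around these points so that
$$f(p_{Q(i)})=-\varepsilon_c\sum_jC_{ij}\Gamma p_{Q(j)},\qquad Df(p_Q)=-\kappa I,$$
with $\kappa>\varepsilon_c\|C\|\|\Gamma\|$. The master stability function of the attractor is unchanged. Yet for all $\varepsilon$ near $\varepsilon_c$ the network has an attracting equilibrium with pattern exactly $\pi$. Thus (a) and (b) can both fail on open sets of initial states. In particular, (11) is not necessary for deterministic PaS.

We finally apply (11) to the rings with unit-weight shortcuts studied numerically in [6]. Let the mirror act on ring positions by $s\mapsto-s$. A shortcut joining $s$ to $-s$ leaves the even modes unchanged. It strictly raises the lowest odd eigenvalue of $-C$, because the ring eigenvalue is simple in that sector and its eigenvector $\sin(2\pi s/N)$ is nonzero off the axis. So (11) holds for one shortcut and for any number of parallel ones.

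Now put the ends of two shortcuts at $\pm s_1,\pm s_2$, with $0<s_1<s_2<N/2$. The "lambda" network links $s_1$ to $s_2$, and the "cross" network links $s_1$ to $-s_2$. The second link is the mirror image of the first. The ends cut the half ring into consecutive arcs of relative lengths $\ell_1,\ell_2,\ell_3$, with sum one, and we may assume $\ell_1\ge\ell_3$. Let these lengths tend to positive limits as $N\to\infty$. We claim that (11) holds for large $N$ if the limits satisfy

$$\text{cross: }\ \ell_2<2\ell_1,\qquad\qquad\text{lambda: }\ \ell_1>3\ell_3+\ell_2/2, \tag{12}$$

and is strictly reversed if (12) is.

To prove this, take $\kappa\in(\pi,2\pi)$ and put $k=2\kappa/N$, $\omega=2-2\cos k$ and $\phi_j=\kappa\ell_j$. The resolvent of the ring Laplacian at $\omega$ has kernel
$$-\frac{\cos(\kappa-k|s-s'|)}{2\sin k\sin\kappa}.$$
In each of the even $(+)$ and odd $(-)$ sectors the shortcuts add a positive matrix of rank one. Its perturbation determinant is $1+n_\pm/(\sin k\sin\kappa)$, where
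$$n_+=\sin\phi_2\sin(\phi_1+\phi_3)+2(1-\cos\phi_2)\cos\phi_1\cos\phi_3,$$
$$n_-=\sin\phi_2\sin(\phi_1+\phi_3)+2(\cos\phi_2\mp1)\sin\phi_1\sin\phi_3 .$$
The upper sign is for the lambda network and the lower sign for the cross network.

Each sector of the ring has exactly one nonzero eigenvalue below $\omega$. By interlacing, it stays below $\omega$ if the determinant is positive and moves above $\omega$ if it is negative. Since $\sin k\to0^+$ and $\sin\kappa<0$, a single $\kappa$ with $n_+<0<n_-$ proves (11) for large $N$. A single $\kappa$ with $n_-<0<n_+$ proves the reverse.

For the lambda network take $\kappa=\pi/(1-\ell_2/2)$. Then $\phi_1+\phi_3+\phi_2/2=\pi$ and
$$n_\pm=\pm2\sin^2(\phi_2/2)\cos(\phi_1-\phi_3).$$
The cosine is negative precisely when $\ell_1>3\ell_3+\ell_2/2$, and positive when this is strictly reversed.

For the cross network with $\ell_2>2\ell_1$, take $\kappa$ slightly above $\pi/\ell_2$. Then $\phi_3\le\phi_1<\pi/2$, and $n_-<0<n_+$. If $\ell_2<2\ell_1$, take $\kappa=\pi/[\ell_1+\max(\ell_3,\ell_2/2)]$, which lies in $(\pi,2\pi)$. Then $\phi_2<\pi$ and $\phi_1+\phi_3\le\pi$, so $n_->0$. When $\ell_3<\ell_1$,
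$$n_+=\sin\phi_2\cos\phi_1\cos\phi_3\,[\tan\phi_1+\tan\phi_3+2\tan(\phi_2/2)]<0,$$
because $\pi-\phi_1=\max(\phi_3,\phi_2/2)<\pi/2$. When $\ell_3=\ell_1$, $n_+$ vanishes with negative derivative, and a slightly larger $\kappa$ works. This proves (12) and explains the size-independent phase diagrams observed in [6].

In conclusion, any positive amount of nondegenerate common noise makes the PaS pattern next to a simple CS threshold a property of the graph and its critical mode alone. The pattern is computed by refining one eigenvector, and it is reached almost surely from almost every initial state. The width $\delta$ of the window depends on the node dynamics and on the noise, and we have not estimated it. For a multiple critical eigenvalue, (a) and (b) may leave some pairs undecided. The order in which clusters form far from the threshold is outside the scope of the theorem.

---

[1] A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization* (Cambridge University Press, 2001); A. Arenas *et al.*, Phys. Rep. **469**, 93 (2008).

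[2] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[3] I. Stewart, M. Golubitsky, and M. Pivato, SIAM J. Appl. Dyn. Syst. **2**, 609 (2003); M. T. Schaub *et al.*, Chaos **26**, 094821 (2016).

[4] L. M. Pecora *et al.*, Nat. Commun. **5**, 4079 (2014); F. Sorrentino *et al.*, Sci. Adv. **2**, e1501737 (2016); Y. Zhang and A. E. Motter, SIAM Rev. **62**, 817 (2020).

[5] A. Pogromsky, G. Santoboni, and H. Nijmeijer, Physica D **172**, 65 (2002); Z. Aminzare, B. Dey, E. N. Davison, and N. E. Leonard, J. Nonlinear Sci. **30**, 2235 (2020).

[6] B. Ao and Z. Zheng, Europhys. Lett. **74**, 229 (2006).

[7] L. V. Gambuzza and M. Frasca, Automatica **100**, 212 (2019).

[8] A. Bayani *et al.*, Nat. Commun. **15**, 4955 (2024), arXiv:2303.08668.

[9] E. Ott and J. C. Sommerer, Phys. Lett. A **188**, 39 (1994).

[10] P. Soares, arXiv:1712.01590; J. M. Neuberger, N. Sieben, and J. W. Swift, arXiv:2308.10448.

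[11] P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields **80**, 169 (1988); P. H. Baxendale, in *Spatial Stochastic Processes* (Birkhäuser, 1991), p. 189.

[12] M. Benaïm, arXiv:1806.08450, especially Sec. 2. For critical population models see D. H. Nguyen and E. Strickler, arXiv:2001.00895. For unstable invariant subspaces see J. Bedrossian, A. Blumenthal, and S. Punshon-Smith, arXiv:2505.22903.

[13] I. Belykh and M. Hasler, Chaos **21**, 016106 (2011). For synchrony subspaces associated with eigenvectors see M. A. D. Aguiar and A. P. S. Dias, J. Nonlinear Sci. **24**, 949 (2014).

[14] S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. **25**, 518 (1993).

[15] P. Billingsley, *Convergence of Probability Measures* (Wiley, 1968).

[16] P. Kergin, J. Approx. Theory **29**, 278 (1980); C. A. Micchelli and P. Milman, *ibid.* **29**, 294 (1980).

[17] H. Furstenberg and Y. Kifer, Israel J. Math. **46**, 12 (1983).
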